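\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Multi}{Multi}
\newcommand{\V}{V_{n,k,P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Concentration of the empirical relative entropy\\ via Hadamard's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we give a short proof of a theorem of Agrawal: for $n$ samples
from a distribution on $k$ points, the centered moment generating function of
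the empirical relative entropy is at most that of a gamma variable of shape
$2k$ and rate $n/2$. We obtain the full statement, with the same constants and
on the same range. Hadamard's determinant inequality, applied one sample at a
time, decouples arbitrary positive functions of the multinomial counts, so
neither negative association nor a splitting into monotone parts is needed. A
single count is then handled by one inequality with a free parameter, which
replaces the numerical case analysis of the original proof.
\end{abstract}

\section{Introduction}

Suppose that we draw $n$ independent samples from a distribution $P$ on $k$
points and record how often each point occurs. The likelihood-ratio test
measures the discrepancy between these frequencies and $P$ by the following
statistic.

\begin{definition}
Let $P=(p_1,\dots,p_k)$ be a probability vector, let $n\geq 1$, and let
$(X_1,\dots,X_k)\sim\Multi(n;P)$ be the multinomial vector of counts. The
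\emph{empirical relative entropy} is
\[
  \V=\sum_{i=1}^k\frac{X_i}{n}\log\frac{X_i}{np_i}\,,
\]
where logarithms are natural and terms with $X_i=0$ are zero.
\end{definition}

When $P$ is fixed and has full support, Wilks' theorem \cite{Wil38} gives the
limit law $\chi^2_{k-1}$ for $2n\V$. For finite $n$, the classical upper tail
bound comes from the method of types \cite{Csi98}, and sharper ones were found
by Mardia, Jiao, T\'anczos, Nowak, and Weissman \cite{MJTNW20}, by Agrawal
\cite{Agr20}, and by Guo and Richardson \cite{GR21}.

These bounds measure deviations from zero. Mardia et al.\ conjectured that
deviations from the mean also behave as the chi-squared limit suggests, up to
absolute constants and uniformly in $n$, $k$, and $P$
\cite[Conjecture~2]{MJTNW20}. Bhatt and Pensia \cite{BP21} proved this up to
factors polylogarithmic in $k/\min_ip_i$, and Agrawal settled the conjecture
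by means of the following theorem, which is the result we reprove.

\begin{theorem}[{\cite[Theorem 1.5]{Agr22}}]\label{thm:main}
For all $n$, $k$, and $P$, and every real $t<n/2$,
\[
  \log\E e^{t(\V-\E\V)}
  \leq\min\left\{\frac{4kt^2/n^2}{1-2t/n},\;
  2k\log\frac{e^{-2t/n}}{1-2t/n}\right\}.
\]
\end{theorem}

The tail and moment bounds of \cite[Corollaries 1.7 and 1.9]{Agr22} are
deduced there from this statement alone, so we do not repeat them. Our argument
does lower the constant in the variance bound $8k/n^2$ of that paper at no
extra cost.

\begin{corollary}\label{cor:var}
For all $n$, $k$, and $P$, we have $\Var(\V)\leq(2+8/e)k/n^2<5k/n^2$.
\end{corollary}

From \cite{Agr22} we keep the plan of writing $n\V$ as a sum of $k$
non-negative terms, decoupling them at the price of doubling $t$, and using the
exponential tail of each term. We replace its two main steps. To decouple,
\cite{Agr22} cuts each term into an increasing and a decreasing part, separates
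the two families by Cauchy--Schwarz, and applies the theory of negative
association \cite{JP83} to each family. We show instead that monotonicity is
irrelevant: the decoupling holds for all positive functions of the counts, and
for one sample it is Hadamard's inequality for a rank-one perturbation of the
identity. To pass from a tail bound to the gamma bound, \cite{Agr22}
distinguishes whether the mean exceeds $1/5$, estimates an integral
numerically, and compares the resulting piecewise function with the target by
calculus. We instead expand the exponential around a point $c\geq0$ of our
choosing, and both bounds of Theorem~\ref{thm:main} follow by substituting for
$c$. The only result we use without proof, beyond elementary probability and
linear algebra, is Hadamard's inequality.

\section{Proof}

\subsection{Reduction to a single count}

The goal of this section is the following inequality.

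\begin{proposition}\label{prop:decouple}
Let $n\geq0$ and $(X_1,\dots,X_k)\sim\Multi(n;P)$. For any positive functions
$f_1,\dots,f_k$ on the non-negative integers,
\[
  \E\prod_{i=1}^kf_i(X_i)\leq\prod_{i=1}^k\sqrt{\E f_i(X_i)^2}\,.
\]
\end{proposition}

\begin{remark}
This is the multinomial analogue of the Brascamp--Lieb type inequalities of
Carlen, Lieb, and Loss for the sphere \cite{CLL04} and the symmetric group
\cite{CLL06}. It can also be derived from the general semigroup criterion of
Barthe, Cordero-Erausquin, Ledoux, and Maurey \cite[\S2]{BCLM11}, so we claim
no novelty for the phenomenon. We have not seen the determinant proof below, or
the application to $\V$, elsewhere.
\end{remark}

Recall Hadamard's inequality \cite{Had93}: the determinant of a real square
matrix is at most the product of the Euclidean lengths of its rows.

\begin{lemma}\label{lem:one}
For any real $a_1,\dots,a_k$, we have
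$\sum_ip_ia_i\leq\prod_i\sqrt{1-p_i+p_ia_i^2}$.
\end{lemma}
\begin{proof}
Let $v_i=\sqrt{p_i}$ and $w_i=(a_i-1)\sqrt{p_i}$, so that $v$ is a unit vector.
The matrix $I+wv^{\mathsf T}$ has determinant $1+v^{\mathsf T}w=\sum_ip_ia_i$,
and its $i$th row has squared length $1+2w_iv_i+w_i^2=1-p_i+p_ia_i^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decouple}]
We induct on $n$, the case $n=0$ being an equality. For $n\geq1$, let
$Y\sim\Multi(n-1;P)$ be the counts of the first $n-1$ samples, and define
positive functions $h_i$ by
\[
  h_i(y)^2=(1-p_i)f_i(y)^2+p_if_i(y+1)^2\,,
\]
so that $\E h_i(Y_i)^2=\E f_i(X_i)^2$. Given $Y$, the last sample equals $j$
with probability $p_j$, in which case it multiplies $\prod_if_i(Y_i)$ by
$a_j=f_j(Y_j+1)/f_j(Y_j)$. Hence, by Lemma~\ref{lem:one},
\[
  \E\Bigl[\prod_if_i(X_i)\Bigm|Y\Bigr]
  =\Bigl(\sum_jp_ja_j\Bigr)\prod_if_i(Y_i)
  \leq\prod_ih_i(Y_i)\,.
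\]
Now take expectations and apply the induction hypothesis to $h_1,\dots,h_k$.
\end{proof}

\subsection{Bounding a single count}

For $\lambda>0$ and $x\geq0$, let
\[
  d_\lambda(x)=x\log(x/\lambda)-x+\lambda\geq0\,,
\]
with $d_\lambda(0)=\lambda$. We first recall the usual Chernoff bound in terms
of this function.

\begin{lemma}\label{lem:tail}
If $X$ is binomial with $n$ trials and mean $\lambda>0$, then
$\Pr[d_\lambda(X)>z]\leq2e^{-z}$ for all $z\geq0$.
\end{lemma}
\begin{proof}
For $a\geq0$ we have
$\E(a/\lambda)^X=\bigl(1+\frac{a-\lambda}{n}\bigr)^n\leq e^{a-\lambda}$, with
the convention $0^0=1$. By Markov's inequality,
$e^{a-\lambda}(a/\lambda)^{-a}=e^{-d_\lambda(a)}$ therefore bounds
$\Pr[X\geq a]$ if $a>\lambda$, and bounds $\Pr[X\leq a]$ if $a<\lambda$. On each
side of $\lambda$, apply this to the integer $a\geq 0$ nearest to $\lambda$
with $d_\lambda(a)>z$, if there is one. As $d_\lambda(\lambda)=0$, the resulting
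events cover $\{d_\lambda(X)>z\}$.
\end{proof}

Next we turn this tail bound into a bound on the centered moment generating
function. We write
\[
  \rho(y)=e^y-1-y\,,\qquad g(u)=\log\frac{e^{-u}}{1-u}\quad(u<1)\,,
\]
and note that $\rho$ is convex with minimum $\rho(0)=0$.

\begin{proposition}\label{prop:mgf}
Let $Z\geq0$ satisfy $\Pr[Z>z]\leq2e^{-z}$ for all $z\geq0$. Then for all $u<1$
and $c\geq0$,
\begin{equation}\label{eq:shift}
  \log\E e^{u(Z-\E Z)}\leq\rho(-uc)+e^{-c}\,\frac{2u^2}{1-u}\,.
\end{equation}
Consequently, $\log\E e^{u(Z-\E Z)}\leq\min\{2u^2/(1-u),\,4g(u)\}$ for all $u<1$.
\end{proposition}
\begin{proof}
Since $\log y\leq y-1$,
\[
  \log\E e^{u(Z-\E Z)}=\log\E e^{u(Z-c)}-u\E(Z-c)\leq\E\rho\bigl(u(Z-c)\bigr).
\]
If $Z\leq c$, then $u(Z-c)$ lies between $0$ and $-uc$, so
$\rho(u(Z-c))\leq\rho(-uc)$. If $Z>c$, then
$\rho(u(Z-c))=\int_0^{Z-c}u(e^{uz}-1)\dd z$, where the integrand is non-negative
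for either sign of $u$. Thus
\[
  \E\rho\bigl(u(Z-c)\bigr)
  \leq\rho(-uc)+\int_0^\infty u(e^{uz}-1)\cdot2e^{-c-z}\dd z\,,
\]
and evaluating the integral gives \eqref{eq:shift}.

Taking $c=0$ gives the bound $2u^2/(1-u)$. For $u\leq0$ this is at most $4g(u)$,
because $g(u)=\int_0^1\frac{u^2r}{1-ru}\dd r$ and $1-ru\leq1-u$. For $0<u<1$,
take $c=-\log(1-u)$. Convexity gives $\rho(-uc)\leq u\rho(-c)=ug(u)$, and
$g(u)=\sum_{j\geq2}u^j/j$, so the right side of \eqref{eq:shift} is at most
\[
  2u^2+ug(u)=2u^2+\sum_{j\geq3}\frac{u^j}{j-1}
  \leq\sum_{j\geq2}\frac{4u^j}{j}=4g(u)\,.\qedhere
\]
\end{proof}

\subsection{Combining the bounds}

It remains to assemble the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that every $p_i$ is positive, since deleting points of
probability zero leaves $\V$ unchanged and can only decrease the claimed bound.
Put $Z_i=d_{np_i}(X_i)$ and $u=2t/n<1$. As $\sum_i(X_i-np_i)=0$, we have
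$n\V=\sum_iZ_i$. Proposition~\ref{prop:decouple} with
$f_i(x)=\exp\bigl(\frac u2(d_{np_i}(x)-\E Z_i)\bigr)$ gives
\begin{equation}\label{eq:sum}
  \log\E e^{t(\V-\E\V)}\leq\frac12\sum_{i=1}^k\log\E e^{u(Z_i-\E Z_i)}\,.
\end{equation}
By Lemma~\ref{lem:tail} and Proposition~\ref{prop:mgf}, the right side is at
most $\min\{ku^2/(1-u),\,2kg(u)\}$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:var}]
Again assume that every $p_i$ is positive. By \eqref{eq:shift} with $c=1$, the
right side of \eqref{eq:sum} is at most
$\frac k2\bigl(\frac12+\frac2e\bigr)u^2+O(|u|^3)$ as $t\to0$. The left side is
$\frac12\Var(\V)\,t^2+O(|t|^3)$. Substituting $u=2t/n$ and comparing the
coefficients of $t^2$ proves the claim.
\end{proof}

\end{document}
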